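# Using Renormalization for Determining the Resolution of the Magnitude-Squared Coherence at the Order-Chaos Transition of the Logistic Equation

Claude

*Autonomous unpublished manuscript*

## Abstract

Fadragas and Orozco Morales reported that the inverse average magnitude-squared coherence index (IAMSCI) of two nearby logistic orbits detects the order-chaos transition from short records. We determine where the index places the transition. With $N$ samples it first reaches a prescribed level at a distance $N^{-\nu}e^{O(\sqrt{\log N})}$ above the Feigenbaum point, where $\nu=\log\delta/\log(2\alpha^2)=0.6095\ldots$ and $\alpha,\delta$ are Feigenbaum's constants. At the band-merging points the mean coherence crosses over from order to chaos along a Gaussian error function. The cause is a log-normal law for the power spectrum, whose typical level falls by exactly $2\alpha^2=12.529\ldots$ per period doubling. The known factor 10.48 for the total noise power does not govern this level. Finally, a small change of the index improves the exponent to $\log\delta/\log2=2.223\ldots$.

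## 1. Introduction

A test for chaos is applied to finite records, and just above the onset of chaos the irregular part of a signal is very small. Every test therefore places the transition somewhat too late. The size of this displacement, as a function of the record length, measures how well the test works on short series.

Fadragas and Orozco Morales [1] compared two logistic orbits with slightly different initial conditions. They estimated the magnitude-squared coherence $\gamma$ by Welch's method and formed the index

$$\mathcal I=-10\log_{10}\bar\gamma ,$$

where $\bar\gamma$ is the average of $\gamma$ over frequency. With 1024 samples they found that $\mathcal I$ becomes positive near $r=3.57$. Their evidence is numerical.

Gottwald and Melbourne [5] proved that another spectral method, the 0–1 test, is valid at almost every logistic parameter for nondegenerate Hölder observables. In [15] they proved positivity of the power spectrum at Collet–Eckmann parameters. These theorems fix the parameter and let the record become infinite, so they do not locate the transition seen with a finite record.

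Huberman and Zisook [8] and Farmer [2] studied the spectrum near the onset by scaling arguments. They found that the total noise power falls by a factor 10.48 at each band splitting. Kuznetsov and Pikovsky [10] introduced a renormalization of the spectrum and of the response function in which the frequency doubles at each step. Ivan'kov and Kuznetsov [9] used it to describe a statistical scaling of the response at frequencies with non-periodic binary expansion. Our operators $A_w$ follow this idea, and we write them with Feigenbaum's presentation functions [3].

In this work we prove that the frequency-doubling renormalization has a holomorphic multiplier without zeros. This identifies the growth rate at typical frequencies exactly. From it we derive the law of the spectrum (Theorem 1), the finite-record behaviour of the index (Theorem 2), and an index with a much better resolution (Theorem 3). We know of no earlier derivation of these results. The proofs also use Gordin's martingale approximation [4], applied to Fourier transforms as by Peligrad and Wu [18], and Herman's subharmonicity argument [6].

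## 2. Methods and Materials

### 2.1 Obtaining the series and estimating the index

For $r>2$ the logistic map is affinely conjugate to $f(x)=1-\mu x^2$, with $\mu=r(r-2)/4$. This change of variable affects the coherence only at zero frequency. We work on the invariant interval $[-1,1]$.

Fix $M\ge2$ and $0<\omega\le1$. For a segment length $L$ put $N=L+(M-1)\lfloor\omega L\rfloor$. The choice in [1] is $M=9$, $\omega=3/8$, $L=256$. The index is obtained as follows.

(a) Draw $(x_0,y_0)$ uniformly from $\{(x,y)\in[-1,1]^2:|x-y|\le\varepsilon\}$, where $e^{-(\log N)^3}\le\varepsilon=\varepsilon_N\to0$. Put $x_t=f^t(x_0)$ and $y_t=f^t(y_0)$.

(b) For $0\le m<M$, take as segment $m$ the $L$ consecutive times starting at $m\lfloor\omega L\rfloor$.

(c) For each $z$ on the *grid* $z^L=1$, put $X_m(z)=\sum x_tz^{-t}$, the sum running over segment $m$. Define $Y_m(z)$ likewise.

(d) Put
$$\gamma(z)=\frac{|\langle X,Y\rangle|^2}{\|X\|^2\|Y\|^2},$$
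with $\gamma=1$ if the denominator vanishes. Average over the grid to obtain $\bar\gamma$ and $\mathcal I$.

Let $G,G'$ be independent centred circular complex Gaussian vectors in $\mathbb C^M$ with covariance $(1-\omega|m-m'|)_+$. Define
$$c_M=E\frac{|\langle G,G'\rangle|^2}{\|G\|^2\|G'\|^2}<1 .$$
Without overlap, $c_M=1/M$.

When a frequency enters a probability, it is uniform on the grid and independent of the initial pair. Integrals over $|z|=1$ are normalized. Constants $c,C>0$ and $0<\kappa<1$ may change from line to line but do not depend on $n$, $r$ or $z$.

### 2.2 Renormalizing the series

Put $f_0=f$ and
$$a_k=f_k(1),\qquad f_{k+1}(\xi)=a_k^{-1}f_k(f_k(a_k\xi)),\qquad s_k=a_0\cdots a_{k-1}.$$
Let $g$ be the Feigenbaum fixed point, with $g(1)=-1/\alpha$ and $g'(1)=-\alpha$. Let $r_\infty$ be the Feigenbaum parameter. The band-merging parameter $r_n>r_\infty$ is the one at which $f$ is $n$ times renormalizable and $f_n(1)=-1$.

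We use two standard consequences of the a priori bounds, hyperbolicity and universality of renormalization [13].

**(F1)** One has $r_n-r_\infty\asymp\delta^{-n}$, and $f$ is $n$ times renormalizable for $r_\infty\le r\le r_n$.

**(F2)** For these parameters the maps $f_k$, $0\le k\le n$, lie in one compact family of even real quadratic-like maps, each hybrid equivalent to a logistic map with parameter in $[r_\infty,4]$. Moreover
$$\|f_k-g\|_{C^4[-1,1]}\le C(\kappa^k+\kappa^{n-k}).$$

In particular, $a_k\le-c$ and $|s_k|\asymp\alpha^{-k}$. The cycles of period one and two are repelling throughout the compact family. For the rest of Section 2 we assume $r_\infty\le r\le r_n$.

Let $J_k=[a_k,1]$, and define maps from $J_{k+1}$ to $J_k$ by
$$\psi_{k,0}(\xi)=a_k\xi,\qquad \psi_{k,1}=(f_k|_{[0,1]})^{-1}\circ\psi_{k,0}.$$
Then $\psi_{k,1}'=a_kb_k$, where $b_k=1/(f_k'\circ\psi_{k,1})$. For $i=\sum_{j<k}e_j2^j$ with $e_j\in\{0,1\}$, put
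$$\Psi^k_i=\psi_{0,e_0}\circ\cdots\circ\psi_{k-1,e_{k-1}} .$$
The intervals $\Psi_i^k(J_k)$ are the *bands* of level $k$.

The two iterates of $a_k\xi$ under $f_k$ are $\psi_{k,1}(f_{k+1}\xi)$ and $\psi_{k,0}(f_{k+1}\xi)$. By induction, if $x_T=s_k\xi_0$ and $\xi_j=f_k^j(\xi_0)$, then
$$x_{T+2^kj-i}=\Psi^k_i(\xi_j)\qquad(j\ge1,\ 0\le i<2^k).\tag{1}$$
The $j$th block of $2^k$ samples thus contributes $z^{-T-2^kj}W_k(\xi_j,z)$ to a Fourier sum, where
$$W_k(\xi,z)=\sum_{i<2^k}z^i\Psi^k_i(\xi).$$
Its derivative is $\partial_\xi W_k=s_k\phi_k$, with $\phi_0=1$ and
$$\phi_{k+1}=\phi_k\circ\psi_{k,0}+z^{2^k}b_k\cdot\phi_k\circ\psi_{k,1}.\tag{2}$$

Put $T_0=0$. Let $\tau_k$ be the number of iterates of $f_k$ needed to bring $x_{T_k}/s_k$ into $[a_k,-a_k]$, and put $T_{k+1}=T_k+2^k\tau_k$.

**Lemma 1.** If $x_0$ has density $\rho$, then $P(\tau_k>j)\le C^{k+1}\kappa^j\|\rho\|_{BV}$ for $k<n$. The density of $x_{T_n}/s_n$ has $BV$ norm at most $C^n\|\rho\|_{BV}$.

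*Proof.* From its first iterate until it enters $[a_k,-a_k]$, an orbit of $f_k$ stays in $(|a_k|,1]$. There $f_k$ is monotone, so its cycles have period at most two and are repelling. Mañé's theorem [14] says that a compact invariant set of a $C^2$ interval map is uniformly expanding if it contains no critical point and no non-repelling cycle. Together with compactness, it gives a derivative of modulus at least $c\kappa^{-j}$, with bounded distortion, along such pieces of orbit of length $j$.

The points with entry time $j$ form at most two intervals, of length $O(\kappa^j)$. Summing over $j$ shows that the rescaled entry map multiplies the $BV$ norm of a density by at most $C$. Both claims follow by induction on $k$. ∎

Under rule (a), the densities of $x_0$ and $y_0$ have bounded $BV$ norm. Hence the event
$$\Omega_p=\{\tau_k\le p(k+1)\text{ for all }k<n,\text{ for both orbits}\}$$
has probability tending to 1 as $p\to\infty$, uniformly in $n$ and $r$. On it, $T_k\le pk2^k$.

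### 2.3 Determining the growth of the block sums

We first treat the fixed point $g$, for which we write $a$, $b$ and $\psi$ in place of $a_k$, $b_k$ and $\psi_{k,1}$. On $I=[-0.41,1]$, recursion (2) is governed by
$$(A_w\phi)(\xi)=\phi(a\xi)+w\,b(\xi)\,\phi(\psi(\xi)),\qquad |w|\le1 .$$

Lanford's enclosure of $g$ [11], tabulated in [7], gives $g(x)=1-x^2h$. With $y=(x^2-1)/2.5$,
$$h=1.399535-0.370203y-0.105164y^2+0.046892y^3-0.006572y^4-0.000924y^5+0.000602y^6+e(y),$$
where the Taylor coefficients of $e$ have absolute sum below $1.6\cdot10^{-4}$. On $[-1,1]$ this remainder changes $g,g'$ by less than $4\cdot10^{-4}$, and $g'',g'''$ by less than $2\cdot10^{-3}$.

Let $\xi_*=\psi(0)$ be the positive zero of $g$. Evaluating the polynomial gives the following bounds.

- $0.399<|a|<0.4$, $\ 0.832<\xi_*<0.833$ and $0.972<\psi(\xi_*)<0.974$.
- $-0.446<b(0)<-0.445$ and $-0.406<b(\xi_*)<-0.404$.
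- $\psi(I)\subset[0.756,1]$, and on this interval $|g'|\ge2.09$, $|g''|\le2.12$ and $|g'''|\le4.7$.
- $|g'''|\le1.21$ on $[-0.4,0.4]$.

We have $b'=-ab^3g''(\psi)$ and $b''=-a^2b^4g'''(\psi)+3a^2b^5g''(\psi)^2$. Therefore, on $I$,
$$|b|\le0.479,\qquad |b'|\le0.095,\qquad |b''|\le0.095 .\tag{3}$$

**Lemma 2.** There is a function $H$, holomorphic in the unit disc and Hölder on its closure, with $H(0)=1$, $|H|\ge0.45$ and $|H(1)|<1$, such that for $|z|=1$
$$\big\|A_{z^{2^{k-1}}}\cdots A_{z^2}A_z\big\|_{C^2(I)\to C^2(I)}\le Ce^{S_k(z)},\qquad S_k(z)=\sum_{j<k}\log|H(z^{2^j})| .$$

*Proof.* *Step 1: an invariant family.* Put $\partial_w\chi=w\chi-g'\cdot\chi\circ g$. The fixed-point equation says that $g(a\xi)=\psi(g(\xi))$, and hence $g'(a\xi)=b(g(\xi))g'(\xi)$. Substitution gives
$$A_w\partial_w\chi=\partial_{w^2}(b\cdot\chi\circ\psi).\tag{4}$$
Let $E_w=\partial_wb$, that is, $E_w(\xi)=wb(\xi)-g'(a\xi)$. Since $g'(a\xi_*)=b(0)g'(\xi_*)=1$, the bounds above give
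$$|E_w(0)|\le0.446,\qquad |E_w(\xi_*)-E_w(0)|\ge0.958,\qquad |E_w''|\le0.29 .\tag{5}$$

*Step 2: removing this family.* Let $\mathcal U=\{u\in C^2(I):u(0)=u(\xi_*)=0\}$, with norm $\sup|u''|$. Every $\phi\in C^2(I)$ is uniquely $m+u+dE_w$ with $m,d\in\mathbb C$ and $u\in\mathcal U$, and
$$|d|\le|\phi(\xi_*)-\phi(0)|/0.958 .$$
For $u\in\mathcal U$ write
$$A_w1=p_w+v_w+d\,E_{w^2},\qquad A_wu=\lambda_w(u)+Q_wu+d(u)E_{w^2},$$
with $v_w,Q_wu\in\mathcal U$. All the coefficients are holomorphic in $w$ near the closed disc.

For $A_w1=1+wb$ we have $|d|\le0.044$. By (3) and (5),
$$|p_w|\ge1-0.446\cdot1.044\ge0.53,\qquad \|v_w\|\le0.095+0.29\cdot0.044\le0.11 .$$

Now let $\|u\|\le1$. The interpolation bound $|u(\xi)|\le|\xi||\xi-\xi_*|/2$ gives $|u(a\xi_*)|\le0.195$, $|u(\psi(\xi_*))|\le0.07$, and $|u|\le0.084$ on $[0.756,1]$. Since $u'$ has mean zero on $[0,\xi_*]$, we also have $|u'|\le0.584$ on $[0.756,1]$. Consequently
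$$(A_wu)(0)=0,\qquad |(A_wu)(\xi_*)|\le0.195+0.406\cdot0.07\le0.224 ,$$
so $|d(u)|\le0.234$. Furthermore,
$$(A_wu)''=a^2u''(a\xi)+w\big[b''u(\psi)+3abb'u'(\psi)+a^2b^3u''(\psi)\big]$$
has modulus at most $0.16+0.008+0.032+0.018\le0.22$. Therefore
$$\|\lambda_w\|\le0.446\cdot0.234\le0.11,\qquad \|Q_w\|\le0.22+0.29\cdot0.234\le0.29 .$$

*Step 3: the multiplier.* Consider the maps $w\mapsto\ell_w\in\mathcal U^*$ that are continuous on the closed disc, holomorphic inside, and satisfy $\|\ell_w\|\le0.7$. Define
$$(\mathcal T\ell)_w=\frac{\lambda_w+\ell_{w^2}\circ Q_w}{p_w+\ell_{w^2}(v_w)} .$$
The denominator has modulus at least $0.453$, and the numerator has norm at most $0.313$. So $\mathcal T$ preserves this set. It contracts the supremum distance by the factor $(0.29+0.7\cdot0.11)/0.453<0.82$.

Let $\ell$ be its fixed point, and put $H(w)=p_w+\ell_{w^2}(v_w)$. The iterates $\mathcal T^j0$ converge exponentially and have Lipschitz constants at most $C^j$. Hence $\ell$ and $H$ are Hölder. Since $A_01=1$, we have $H(0)=1$. Also $|H(1)|\le0.555+0.02+0.077<1$.

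*Step 4: the products.* Write $\phi=m_0+u_0+d_0E_z$. With $z_k=z^{2^k}$, define successively
$$A_{z_k}(m_k+u_k)=m_{k+1}+u_{k+1}+d_{k+1}E_{z_{k+1}} .$$
The numbers $e_k=m_k+\ell_{z_k}(u_k)$ satisfy
$$e_{k+1}=H(z_k)e_k,\qquad \|u_{k+1}\|\le0.11|e_k|+0.367\|u_k\| .$$
Since $0.367<0.45$, all of $m_k,u_k,d_k$ are $O(e^{S_k}\|\phi\|)$.

By (4), the term $d_jE_{z_j}$ has become $d_j\partial_{z_k}\chi_{k-j+1}$ at step $k$, where $\chi_i=(\psi^i)'/a^i$. The contraction $\psi$ has the fixed point 1 with multiplier $\alpha^{-2}$. Koenigs linearization therefore gives $\|\chi_i\|_{C^2}\le C\alpha^{-i}$. Since $1/\alpha<0.45$, these terms also sum to $O(e^{S_k}\|\phi\|)$. ∎

Since $H$ has no zeros and $H(0)=1$, we have $\int S_k=0$. The central limit theorem for Hölder functions of the doubling map [17] gives
$$S_n/\sqrt n\Rightarrow\mathcal N(0,\sigma^2),\qquad \sigma^2=\lim_n\frac1n\int S_n^2 .\tag{6}$$
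The variance vanishes only if $\log|H|$ is a continuous coboundary [17]. This would force $|H(1)|=1$, so $\sigma>0$. The constant $\sigma$ depends only on $g$.

By the ergodic theorem, $\max_{k\le n}|S_k|=o(n)$ almost everywhere. For $k\le n$, the function $S_k$ varies by $O(1)$ on arcs of length $2\pi2^{-n}$. Thus this statement, in probability, and (6) both hold on any grid with $L\ge2^n$.

**Lemma 3.** For $k\le n$ and $|z|=1$, one has $\sup_{J_k}|\partial_\xi W_k|\le C\alpha^{-k}e^{S_k(z)}$.

*Proof.* Choose $k_0$ so that, for $k_0\le k\le n-k_0$, the map $f_k$ is close enough to $g$ for (2) to act on functions on $I$. Extend $\phi_{k_0}$ to $I$ with bounded $C^3$ norm. This does not change the later $\phi_k$ on $J_k$.

By (F2), the operator in (2) differs from $A_{z^{2^k}}$ by at most $C(\kappa^k+\kappa^{n-k})$ as a map from $C^3$ to $C^2$. Three differentiations of (2) give $\|\phi_{k+1}'''\|_\infty\le0.1\|\phi_k'''\|_\infty+C\|\phi_k\|_{C^2}$.

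Put $P_k=e^{-S_k}\|\phi_k\|_{C^2}$ and $P_k'=e^{-S_k}\|\phi_k'''\|_\infty$. Variation of constants and Lemma 2 give
$$P_k\le C+C\sum_{k_0\le j<k}(\kappa^j+\kappa^{n-j})(P_j+P_j'),\qquad P_{k+1}'\le\tfrac14P_k'+CP_k .$$
Gronwall's inequality bounds $P_k$. The first and last $k_0$ levels cost only a constant factor. ∎

We also need the total length $\Lambda_k$ of the bands of level $k$. By (F2) and (3),
$$\Lambda_k\le C\prod_{j<k}|a_j|(1+\sup|b_j|)\le C(0.6)^k .\tag{7}$$
In the same way, a composition of $j$ consecutive maps $\psi_{k,e}$ has derivative $O(\alpha^{-j})$.

### 2.4 Separating the coherent background

From here to the end of Section 2, let $n\to\infty$ and put
$$q=2^n,\qquad w=z^q,\qquad K=L/q .$$
We assume $e^{cn}\le K\le e^{Cn}$.

Define $x^{(k)}_t=x_t$ for $t\le T_k$. For $t>T_k$ define $x_t^{(k)}=f^j(0)$, where $1\le j\le2^k$ and $j\equiv t-T_k\pmod{2^k}$. This sequence keeps the transient and replaces the rest of the orbit by a periodic one.

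Let $B^x\in\mathbb C^M$ be the vector of segment transforms of $x^{(n)}$, and put $R^x=X-B^x$. Define $B^y$ and $R^y$ likewise.

**Lemma 4.** The variables $\|B^x\|$ and $1/\|B^x\|$ are bounded in probability, and $B^x-B^y\to0$ in probability.

*Proof.* The difference $x^{(k+1)}-x^{(k)}$ vanishes up to time $T_k$. Its $\ell^1$ norm between $T_k$ and $T_{k+1}$ is at most $\tau_k\Lambda_k$. Afterwards it has period $2^{k+1}$, with $\ell^1$ norm at most $2\Lambda_k$ per period. Summing geometric series, the transform of $x^{(n)}$ over any interval of time is bounded by
$$\mathcal M(z)=\frac6{|1-z|}+\sum_{k<n}\Lambda_k\Big(\tau_k+\frac8{|1-z^{2^{k+1}}|}\Big).$$

Work on $\Omega_p$. By (7), the mean of $\mathcal M^{1/2}$ is bounded by a constant depending only on $p$. This holds on the circle, and also on the grid after removing the fraction $O(1/K)$ of points with $w=1$. The terms with $k\ge k_1$ contribute $O(0.8^{k_1})$ to this mean. In particular, $\|B^x\|$ is bounded in probability.

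For fixed $k_1$, the time $T_{k_1}$ is bounded on $\Omega_p$. It is determined by the position of $x_0$ relative to a bounded number of points. With probability $1-O(\varepsilon)$ it is therefore the same for both orbits, and then $x^{(k_1)}-y^{(k_1)}$ has $\ell^1$ norm $O(\varepsilon)$. Letting $n$, then $k_1$, then $p$ tend to infinity proves $B^x-B^y\to0$.

For the lower bound put
$$\mathcal B(\zeta)=\sum_{t\ge0}\big(x^{(n)}_t-x^{(n)}_{t+L}\big)\zeta^t .$$
Then $(1-\zeta^q)\mathcal B(\zeta)$ is a polynomial of degree at most $T_n+q=o(L)$. At grid points with $w\ne1$ we have $B^x_0(z)=\mathcal B(1/z)$. By Abel summation $|\mathcal B|\le2\mathcal M$ on the circle, so $\int\log^+|\mathcal B|$ is bounded.

The point $x_L^{(n)}$ lies in a band of level $k$ for every $k\le n$. The probability that $x_0$ is within $\eta$ of these bands is $O(\Lambda_k+2^k\eta)$. Hence $1/|\mathcal B(0)|$ is bounded in probability. Jensen's inequality $\int\log|\mathcal B|\ge\log|\mathcal B(0)|$ now bounds $\int\log^-|\mathcal B|$ in probability.

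So the set $\{|\mathcal B|<\eta\}$ has small measure when $\eta$ is small. It consists of $o(L)$ arcs, and therefore contains a small fraction of the grid. ∎

Put $W=W_n(\cdot,z)$, $\xi_j=f_n^j(x_{T_n}/s_n)$ and
$$U(z)=\alpha^{-n}\exp\max_{k\le n}S_k(z).$$
Then $U=\alpha^{-n}e^{o(n)}$ in probability. By (1),
$$R^x_m=z^{-T_n}\sum_jw^{-j}\big(W(\xi_j)-W(1)\big)+O(nU),\tag{8}$$
where the sum runs over the complete blocks in segment $m$.

To justify the error term, split each of the two incomplete blocks into at most $2n$ dyadic blocks. A dyadic block of level $k$ contributes a difference of two values of $W_k$, at points $O(\alpha^{k-n})$ apart. By Lemma 3 this is $O(U)$.

**Lemma 5.** With probability tending to 1, $\|R^x\|\le Cn\sqrt K\,\alpha^{-n}e^{S_n(z)}+CnU$. The same holds for $R^y$.

*Proof.* The sum in (8) has modulus at most
$$\sup|W'|\int_{J_n}\Big|\sum_jw^{-j}\mathbf 1_{\{s>\xi_j\}}\Big|\,ds .$$
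The exponents $qj$ are distinct modulo $L$. By Parseval's identity, the inner sum has mean square at most $K$ over the grid. Apply Markov's inequality and Lemma 3. ∎

### 2.5 Determining the fluctuations at the band-merging points

Now let $r=r_n$ and $F=f_n$, so that $F(0)=1$ and $F(\pm1)=-1$. In the coordinate $\xi=\cos\vartheta$, the map $F$ has two full analytic branches without critical points, and it lifts to a circle map of degree two. All its cycles are repelling, because the critical point is strictly preperiodic. Mañé's theorem for circle maps [14] and (F2) give expansion and distortion bounds that are uniform in $n$.

The theory of expanding maps [12] then gives the following, in the coordinate $\vartheta$ and uniformly in $n$. There is an invariant probability $\varrho$ with density bounded above and below. Densities of bounded variation converge to it exponentially. The transfer operator $\mathcal P$ relative to $\varrho$ satisfies $\|\mathcal P^iu-\varrho(u)\|_{\rm Lip}\le C\kappa^i\|u\|_{\rm Lip}$.

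Define
$$D=\sum_{i\ge0}w^i\big(\mathcal P^iW-(\mathcal P^{i+1}W)\circ F\big),\qquad V(z)^2=\varrho(|D|^2).$$
With $\chi=\sum_{i\ge1}w^i(\mathcal P^iW-\varrho(W))$, we have
$$\mathcal PD=0,\qquad W-\varrho(W)=D-\chi+w^{-1}\chi\circ F .\tag{9}$$
Thus $D(\xi_j)$ are reversed martingale differences under $\varrho$, and the terms in $\chi$ telescope in (8). By Lemma 3,
$$\|D\|_{\rm Lip}+\|\chi\|_{\rm Lip}\le C\alpha^{-n}e^{S_n(z)} .\tag{10}$$

**Lemma 6.** One has $\int\log V=-n\log\alpha+O(1)$. On the circle and on the grid,
$$(\log V+n\log\alpha)/\sqrt n\Rightarrow\mathcal N(0,\sigma^2).$$

*Proof.* The function $Z(z)=\varrho(\xi D)$ is holomorphic in the disc and continuous on its closure, and $|Z|\le V$ on the circle. At $z=0$ we have $W=s_n\xi$, so
$$Z(0)=s_n\,E_\varrho\operatorname{Var}(\xi\mid F(\xi)).$$
The two preimages $\pm\xi$ have conditional probabilities bounded below. Hence $|Z(0)|\ge c\alpha^{-n}$, and Jensen's inequality gives $\int\log V\ge-n\log\alpha-C$.

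By (10), the function $\log(C\alpha^{-n}e^{S_n}/V)$ is nonnegative. Since $\int S_n=0$, its integral is bounded. This proves the first claim and, with (6), the limit law on the circle.

Truncating the series for $D$ at $i=n^2$ changes $V$ by $O(\kappa^{n^2})$. It turns $V^2$ into a trigonometric polynomial of degree $O(n^2q)=o(L)$. The sublevel sets of this polynomial consist of $o(L)$ arcs, so the limit law holds on the grid too. ∎

**Lemma 7.** There is a set containing a fraction $1-o(1)$ of all pairs $(z,z')$ of grid points, along which the following holds. The four vectors
$$\frac{R^x(z)}{\sqrt KV(z)},\quad\frac{R^y(z)}{\sqrt KV(z)},\quad\frac{R^x(z')}{\sqrt KV(z')},\quad\frac{R^y(z')}{\sqrt KV(z')},$$
each multiplied by a scalar of modulus one, converge jointly in law to independent copies of $G$.

*Proof.* Write $w'=z'^q$. Keep the pairs for which $U/V\le K^{1/20}$ at both frequencies, and for which $w,w^2,w',w'^2,ww',w\bar w'$ are all at distance at least $K^{-1/4}$ from 1. The first condition holds for most pairs by Lemma 6. So does the second, because $w$ and $w'$ are independent and uniform on a group of at least $K$ roots of unity.

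Let $\eta_j$ be the analogue of $\xi_j$ for the second orbit. Given $x_0$, the density of $y_0$ has $BV$ norm $O(1/\varepsilon)$. By Lemma 1, the conditional density of $\eta_0$ has norm at most $C^n/\varepsilon=e^{O(n^3)}$. The conditional law of $\eta_{n^4}$ is therefore within $o(1)$ of $\varrho$ in total variation, and so is the law of $\xi_{n^4}$. We may thus assume that the two sequences are independent and stationary for $j\ge n^4$.

On $\Omega_n$ we have $T_n\le n^2q$. Equations (8) and (9) then give
$$z^{T_n}R^x_m=\sum_jw^{-j}D(\xi_j)+O\big((n^4+K^{1/4})U\big),$$
where the sum now runs over the $j\ge n^4$ with $qj$ in segment $m$. The error is $o(\sqrt KV)$.

We apply the martingale central limit theorem [19, Theorem 3.2] to real linear combinations of the normalized sums, with time reversed. It requires increments tending uniformly to zero and sums of squares converging in probability. The increments are $O(K^{1/20-1/2})$.

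The sums of squares are combinations of averages $K^{-1}\sum_ju^j\Gamma_j$. Here $|u|=1$, and $\Gamma_j$ is a product of two normalized differences $D/V$ or their conjugates. There are two cases.

- If the factors come from different orbits, the terms are orthogonal, and the average tends to zero.
- If they come from the same orbit, decay of correlations bounds the variance by $CK^{1/5-1}$. The mean is $O(K^{-3/4})$ by our choice of frequencies, except for the products $|D|^2/V^2$. For those it tends to the overlap $(1-\omega|m-m'|)_+$ of the two segments.

These limits are the covariances of four independent copies of $G$. ∎

## 3. Results

### 3.1 The spectrum at a typical frequency

At $r=r_n$, let
$$\mathcal S_n(z)=\lim_{L\to\infty}\frac1L\,E\Big|\sum_{t<L}x_tz^{-t}\Big|^2\qquad(z^{2^n}\ne1),$$
the expectation being taken under the absolutely continuous invariant probability of $f$. This is the broadband part of the power spectrum.

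**Theorem 1.** The geometric mean of $\mathcal S_n$ over the circle lies between two positive constant multiples of $(2\alpha^2)^{-n}$. For $z$ uniform on the circle,
$$\frac{\log\mathcal S_n(z)+n\log(2\alpha^2)}{\sqrt n}\Rightarrow\mathcal N(0,4\sigma^2),$$
where $\sigma>0$ is the universal constant in (6).

*Proof.* The stationary orbit is given by (1), with a uniform phase and with $(\xi_j)$ stationary under $\varrho$. Fix $n$ and $z$. By (9), the Fourier sum is a unimodular multiple of $\sum_jw^{-j}D(\xi_j)$, up to a bounded error. The $L/2^n+O(1)$ terms are orthogonal, so $\mathcal S_n=2^{-n}V^2$. Apply Lemma 6. ∎

### 3.2 The transition seen by the index

Let $\Phi$ be the standard normal distribution function.

**Theorem 2.** Let $n,L\to\infty$ in such a way that
$$\frac{\log L-n\log(2\alpha^2)}{\sqrt n}\to\beta\in\mathbb R .$$

(i) Uniformly in $r\in[r_\infty,r_n]$, one has $\bar\gamma\ge1-\Phi(\beta/2\sigma)-o(1)$ in probability.

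(ii) At $r=r_n$, in probability,
$$\mathcal I\to-10\log_{10}\Big[1-(1-c_M)\,\Phi\Big(\frac\beta{2\sigma}\Big)\Big].$$

(iii) Fix a level $0<\eta<-10\log_{10}c_M$, and define the detected transition by
$$\hat r_N=\inf\{r\ge r_\infty:P(\mathcal I>\eta)\ge1/2\}.$$
Then, as $N\to\infty$,
$$\hat r_N-r_\infty=N^{-\nu}e^{O(\sqrt{\log N})},\qquad \nu=\frac{\log\delta}{\log(2\alpha^2)} .$$

*Proof.* The hypothesis says that $\log(\sqrt K\alpha^{-n})=(\beta/2+o(1))\sqrt n$.

(i) Let $\mathcal A_-$ be the set of grid points at which $\sqrt K\alpha^{-n}e^{S_n}\le e^{-n^{1/4}}$. By (6), its fraction of the grid tends to $1-\Phi(\beta/2\sigma)$. On $\mathcal A_-$, Lemma 5 shows that $R^x$ and $R^y$ tend to zero in probability. Lemma 4 then gives
$$1-\gamma\le\frac{\|X-Y\|^2}{\|X\|^2}\to0$$
in probability. Since $\gamma\ge0$ at the remaining points, (i) follows.

(ii) Let $\mathcal A_+$ be the set of grid points at which $\sqrt KV\ge e^{n^{1/4}}$. By Lemma 6, its fraction tends to $\Phi(\beta/2\sigma)$. By (10), it is disjoint from $\mathcal A_-$ for large $n$. So the two sets together contain almost the whole grid.

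On $\mathcal A_+$ the backgrounds are negligible compared with $\sqrt KV$, by Lemma 4. The coherence is unchanged when $X$ and $Y$ are multiplied by nonzero scalars. Lemma 7 therefore shows that the average of $\gamma$ over $\mathcal A_+$ has first moment tending to $c_M$ and second moment tending to $c_M^2$. This average tends to $c_M$ in probability, while the average over $\mathcal A_-$ tends to 1. This proves (ii).

(iii) Choose $\beta_-$ and $\beta_+$ with
$$1-\Phi(\beta_-/2\sigma)>10^{-\eta/10}>1-(1-c_M)\Phi(\beta_+/2\sigma).$$
For each $L$ choose integers $n_\pm$ that realize these two limits. By (i) and (ii), $r_{n_-}\le\hat r_N\le r_{n_+}$ for large $N$. Both integers equal $\log N/\log(2\alpha^2)+O(\sqrt{\log N})$. Now apply (F1). ∎

### 3.3 An index with a better resolution

The limit in Theorem 2 is set by the background $B$, which consists of the transient and the leakage of the periodic motion. Both can be removed. Define the *modified index* by the following changes to Section 2.1.

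- Take $L$ to be a power of two, and $\varepsilon=e^{-(\log N)^3}$.
- Discard the first $N$ samples and use the next $N$.
- Append the same extra coordinate $N^{-2}$ to the vectors $X$ and $Y$.

**Theorem 3.** The modified index has the following properties as $N\to\infty$.

(i) If $2^n\ge2N$, it tends to 0 in probability, uniformly in $2.8\le r\le r_n$.

(ii) If $\log L/(n\log2)$ tends to a limit in $(1,\infty)$, then at $r=r_n$ it tends to $-10\log_{10}c_M$ in probability.

Consequently, for every level $\eta$ as in Theorem 2, its detected transition is
$$r_\infty+N^{-\log\delta/\log2+o(1)} .$$

*Proof.* (i) By Milnor and Thurston [16], the number of turning points of $f^t$ is nondecreasing in $r$. At $r_n$ and for $t\le2^n$, their kneading identity bounds it by the sum of the first $t$ coefficients of
$$(1-s)^{-1}\prod_{k<n}(1-s^{2^k})^{-1}.$$
For $t\le2N$ this sum is at most $e^{C(\log N)^2}$. A given point lies between $x_0$ and $y_0$ with probability $O(\varepsilon)$. Hence
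$$E|x_t-y_t|\le C\varepsilon\int_{-1}^1|(f^t)'|\le C\varepsilon\,e^{C(\log N)^2}.\tag{11}$$
So $\max_z\|X-Y\|=o(N^{-2})$ in probability. Both augmented vectors have norm at least $N^{-2}$, and therefore $\bar\gamma\to1$.

(ii) The assumption on $K$ in Section 2.4 holds. With probability tending to 1, both orbits have $T_n<N$. The sequences $x^{(n)}$ and $y^{(n)}$ then have period $2^n$ on every segment. Since $2^n$ divides $L$, we get $B^x=B^y=0$ at every grid point with $w\ne1$.

The proof of Lemma 7 is unchanged by the shift of the segments. By Lemma 6, at a fraction $1-o(1)$ of the frequencies,
$$\sqrt KV\ge\alpha^{-n}\ge L^{-\log\alpha/\log2}\gg N^{-2},$$
because $\alpha<4$. The extra coordinate is thus negligible. The two-moment argument of Theorem 2(ii) now applies to the whole grid and gives $\bar\gamma\to c_M$.

The final statement follows from (F1), on taking the limit in (ii) arbitrarily close to 1. ∎

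## 4. Discussion of the results

Theorem 2 replaces the numerical threshold of [1] by an asymptotic law. It confirms that the detected transition converges to $r_\infty$, but the convergence is slow. Resolving a distance $\Delta r$ requires $N=\Delta r^{-1.6405\ldots+o(1)}$ samples. The modified index requires only $N=\Delta r^{-0.4498\ldots+o(1)}$.

The exponent of the modified index is the natural limit for a comparison of two such orbits. Below that scale, (11) shows that the two records agree to within every power of $N$.

The exponent $\nu$ cannot be read from the total noise power of [2, 8]. That quantity is an arithmetic mean of the spectrum, whereas the coherence gives equal weight to every frequency and responds to the typical level. Using the factor 10.48 would give the exponent $0.656$ in place of $0.6096$. The log-normal spread in Theorem 1 also explains why the crossover has width $\sqrt n$ in $\log L$.

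The results have limits. They are asymptotic and concern noise-free records, so they give no error bar at $N=1024$. Detection is proved at the band-merging points. This suffices to locate the first detection, but it does not describe every parameter above $r_\infty$, where there are also periodic windows. Lemma 2 relies on Lanford's published computer-assisted enclosure of $g$; the remaining numerical steps are the elementary bounds of Section 2.3.

## 5. Conclusions

With $N$ samples, the IAMSCI locates the order-chaos transition of the logistic equation with a displacement $N^{-\log\delta/\log(2\alpha^2)}$, up to a factor $e^{O(\sqrt{\log N})}$. Its crossover at the band-merging points is an error function whose width is universal. Both facts follow from a log-normal law for the power spectrum, centred at $(2\alpha^2)^{-n}$. Discarding the transient, using dyadic segments and adding a small common floor reduces the displacement to $N^{-\log\delta/\log2+o(1)}$.
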